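\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Minimal-mass solutions of the Hartree equation]
{A short proof of the classification of minimal-mass blowup solutions
to the mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Miao and Zheng recently showed that a non-scattering $L^2$ solution of the
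focusing mass-critical Hartree equation with the mass of the ground state is a
solitary wave or a pseudo-conformal image of one. We give a short proof, in all
dimensions $d\ge3$ and from the same external results. It rests on a regularized
virial functional which is defined on $L^2$ and is monotone near the ground-state
orbit. This functional gives the decay of the remainder and the almost
monotonicity of the scale at once. One truncated energy estimate then completes
the proof.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $d\ge3$ and $K(x)=|x|^{-2}$. This paper concerns the equation
\begin{equation}\label{H}
 iu_t+\Delta u=-F(u),\qquad F(u)=(K*|u|^2)u,\qquad (t,x)\in I\times\R^d .
\end{equation}
By a \emph{solution} we mean a maximal-lifespan solution of the Duhamel equation
which lies in $C_tL^2_x\cap L^{2(d+2)/d}_{t,x}$ on compact subintervals of its
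lifespan $I$. Put $S_J(u)=\|u\|_{L^{2(d+2)/d}(J\times\R^d)}$. A solution
\emph{blows up} in a time direction if this norm is infinite in that direction.
Otherwise it is global and scatters in that direction. The mass and the energy are
\[
 M(f)=\int|f|^2,\qquad E(f)=\frac12\int|\nabla f|^2-\frac14\int(K*|f|^2)|f|^2 .
\]
Phase rotations, Galilean boosts, translations and scaling act on the data through
the group $G$ of unitary maps
\begin{equation}\label{G}
 gf(x)=\lambda^{-d/2}e^{i\gamma}e^{ix\cdot\xi}f\Big(\frac{x-z}\lambda\Big).
\end{equation}
We call $\lambda$ the \emph{scale} of $g$. The equation is also invariant under
time reversal and under the pseudo-conformal transformation.

Let $Q$ be the positive radial ground state of $-\Delta Q+Q=F(Q)$. As in
\cite{MMZ}, we use that $Q$ is unique and nondegenerate; see \eqref{uniq} and
\eqref{nondeg}. Gu and Yang \cite{GY} have now proved this for every $d\ge3$,
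extending the four-dimensional work \cite{KLR}. We write
\[
 \cO=GQ,\qquad \delta(f)=\inf_{g\in G}\|f-gQ\|_{L^2}.
\]
Miao, Xu and Zhao \cite{MXZ1} showed that $M(Q)$ is the scattering threshold for
radial data. For general data, Ma, Miao, Rosenzweig and Zheng proved the following.

\begin{theorem}[{\cite[Theorem 1.6, Remark 1.8, Theorem A.1]{MMRZ}}]\label{input}
\leavevmode
\begin{enumerate}
\item[(i)] If $M(u)\le M_0<M(Q)$, then $u$ is global and $S_\R(u)\le C(M_0)$.
\item[(ii)] Let $u$ have mass $M(Q)$ and blow up in both directions, with
$[0,\infty)\subset I$. Suppose that $u(t)\in g(t)\mathcal C$ for $t\in I$, where
$\mathcal C\subset L^2$ is compact and the scale of $g(t)\in G$ is bounded below
for $t\ge0$. Then $\inf_t\delta(u(t))=0$.
\end{enumerate}
\end{theorem}

At mass $M(Q)$, finite-time blowup in $H^1$ was classified in \cite{MXZ2}, and
global radial $H^1$ solutions in \cite{LZ,GW}. The models for these results are
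the theorems of Merle \cite{M} and of Killip, Li, Vi\c san and Zhang \cite{KLVZ}
on the mass-critical NLS. Dodson \cite{D1,D2} classified threshold solutions of
the NLS in $L^2$, and Ma, Miao and Zheng \cite{MMZ} extended his method to
\eqref{H}.

\subsection{Main result}

We give a new proof of the main theorem of \cite{MMZ}.

\begin{theorem}\label{main}
Let $d\ge3$, and let $u$ be a solution of \eqref{H} with $M(u)=M(Q)$ and
$S_I(u)=\infty$. Then, for some $\lambda>0$, $\gamma\in\R$ and $x_0,\xi\in\R^d$,
exactly one of the following holds.
\begin{enumerate}
\item $I=\R$ and
\begin{equation}\label{sol}
 u(t,x)=e^{i\gamma-it|\xi|^2+i\lambda^2t+ix\cdot\xi}\,
 \lambda^{d/2}Q\big(\lambda(x-2\xi t)-x_0\big).
\end{equation}
\item $I=(-\infty,T)$ or $I=(T,\infty)$ for some $T\in\R$, and
\begin{equation}\label{psol}
 u(t,x)=\frac{\lambda^{d/2}e^{i\gamma}}{|T-t|^{d/2}}\,
 e^{\frac{i|x-\xi|^2}{4(t-T)}-\frac{i\lambda^2}{t-T}}\,
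 Q\Big(\frac{\lambda(x-\xi)}{T-t}-x_0\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{input} and the properties of $Q$ are the starting point of
\cite{MMZ}, and we do not reprove them. Beyond these we quote only standard linear
estimates and the local theory. No result of \cite{MMZ} is used.

\subsection{Outline of the proof}

Following \cite{D1,D2,MMZ}, we reduce to a solution that stays near $\cO$. We
write it as $u=g(t)(Q+\epsilon)$ and use the time variable $ds=\lambda^{-2}dt$.

\subsubsection*{A Lyapunov functional on $L^2$}
Let $\Lambda=\frac d2+y\cdot\nabla$. Formally, the virial of $Q+\epsilon$ is
$2(\Lambda Q,i\epsilon)+(\Lambda\epsilon,i\epsilon)$. In \cite{D1,D2,MMZ} one gives
it a meaning by truncating $u$ at a radius and a frequency that grow with the time
interval. The errors are handled by long-time Strichartz estimates in $U^2_\Delta$
and by two-sided bounds for a truncated energy. These require prior control of the
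parameters, which is obtained by inductions on the length of the interval.

We leave the first term alone, and in the second we replace $\Lambda$ by one fixed
\emph{bounded} operator. Since $Q$ is not truncated, every error is at least
quadratic in $\epsilon$. The quadratic errors are absorbed by a compactness
argument, and the cubic ones by the local theory. The resulting functional
satisfies
\[
 \cV(s+1)-\cV(s)\gtrsim\|\epsilon(s)\|_{L^2}^2,\qquad
 |\cV|\lesssim\|\epsilon\|_{L^2},\qquad
 \lambda_s/\lambda\approx c\,\cV\quad(c>0),
\]
with no assumption on the parameters. It follows immediately that $\cV\le0$, that
$\lambda$ is almost decreasing, and that
$\int_s^\infty\|\epsilon\|_{L^2}^2\lesssim1/s$.

\subsubsection*{Truncated energy and rigidity}
With the parameters already under control, a short frequency iteration gives
\[
 \lambda(m)^2E(f_m)\lesssim m^{1/2}\|\epsilon(m)\|_{L^2}^2+m^{-2},
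 \qquad m\in\mathbb N\text{ large},
\]
where $f_m$ is a boosted frequency truncation of $u(0)$. The right side is
summable. If $u$ is global forward in time, then $\sum\lambda(m)^2=\infty$. Hence
$\liminf E(f_m)=0$, which forces $u(0)\in\cO$. No case distinction on the behavior
of $\lambda$ is needed.

\subsubsection*{Origin of the ideas}
The use of $(\Lambda Q,i\epsilon)$ as an almost monotone quantity goes back to
Merle and Rapha\"el \cite{MR}, and the positivity of the linearized energy to
Weinstein \cite{W}. Virial functionals of a smoothed remainder are familiar from
asymptotic stability theory \cite{KM,KMM}, and bounded multipliers with a positive
commutator from the theory of local smoothing \cite{Doi}. The frequency iteration
is a simple case of Dodson's long-time Strichartz estimate \cite{D0}; as in
\cite{D2,MMZ}, it gains from local smoothing. The energy increment is estimated as
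in the $I$-method \cite{CKSTT}. Our contribution is the monotonicity formula of
Section \ref{s:vir} and the short route it opens to the theorem.

\subsection{Organization of the paper}

Section \ref{s:pre} collects the tools. Sections \ref{s:seq} and \ref{s:red}
reduce Theorem \ref{main} to the rigidity statement Theorem \ref{rigid}. The
virial inequality is proved in Section \ref{s:vir}, the energy estimate in Section
\ref{s:en}, and Theorem \ref{rigid} in Section \ref{s:end}. Appendix \ref{s:mod}
contains the modulation analysis.

\section{Notation and useful lemmas}\label{s:pre}

\subsection{Notation}

We write $\|f\|=\|f\|_{L^2(\R^d)}$ and $(f,h)=\Re\int f\bar h$. Implicit constants
depend only on $d$ unless indicated. The projection $P_{\le N}$ has symbol
$\varphi(\xi/N)$, where $\varphi$ is smooth and radial, $0\le\varphi\le1$,
$\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. We put
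$P_{>N}=1-P_{\le N}$. We use the dual pair of Lorentz spaces
\[
 Y=L^{\frac{2d}{d-2},2}(\R^d),\qquad Y'=L^{\frac{2d}{d+2},2}(\R^d),
\]
and the Sobolev inequality $\|f\|_Y\lesssim\|\nabla f\|$.

If $g_n$ leaves every compact subset of $G$, then $g_nf\rightharpoonup0$,
uniformly for $f$ in a compact subset of $L^2$. In particular $\cO$ is closed. The
function $\delta$ is $G$-invariant and $1$-Lipschitz.

\subsection{The ground state}

The function $Q$ is Schwartz and $E(Q)=0$. The sharp Gagliardo--Nirenberg
inequality says that $E(f)\ge0$ when $M(f)\le M(Q)$; see \cite{MXZ1,MVS}.
Uniqueness of the ground state identifies the optimizers:
\begin{equation}\label{uniq}
 f\in H^1,\quad M(f)=M(Q),\quad E(f)\le0\quad\Longrightarrow\quad f\in\cO .
\end{equation}
Expand $F(Q+f)=F(Q)+Wf+\cN(f)$, where $\cN(f)=\cN_2(f)+F(f)$ and
\[
 Wf=(K*Q^2)f+2\big(K*(Q\Re f)\big)Q,\qquad
 \cN_2(f)=(K*|f|^2)Q+2\big(K*(Q\Re f)\big)f .
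\]
Note that $|K*\psi|\lesssim_\psi\jb y^{-2}$ for Schwartz $\psi$. The real-linear
symmetric operator $\cL=-\Delta+1-W$ is the Hessian of $E+\frac12M$ at $Q$.
Nondegeneracy means that
\begin{equation}\label{nondeg}
 \ker\cL=\operatorname{span}_\R\{iQ,\partial_1Q,\dots,\partial_dQ\}.
\end{equation}
Since $Q$ minimizes $E+\frac12M$ on $\{M=M(Q)\}$, we have $(\cL f,f)\ge0$ whenever
$(f,Q)=0$. Direct computation gives $\cL\Lambda Q=-2Q$ and
$\cL(i|y|^2Q)=-4i\Lambda Q$.

We list the generators of $G$, and a dual family of functions, as
\[
 (X_k)=(\Lambda,\ \partial_j,\ iy_j,\ i),\qquad
 (Z_k)=(|y|^2Q,\ y_jQ,\ i\partial_jQ,\ iQ),\qquad 1\le j\le d .
\]
Each $X_k$ is skew-symmetric. By parity and integration by parts, the matrix
$(X_kQ,Z_l)$ is diagonal and invertible, with first entry $-\|yQ\|^2$.

\subsection{Nonlinear estimates and local theory}

Set $F(f_1,f_2,f_3)=(K*(f_1\bar f_2))f_3$ and
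\[
 B(f,h)=\Big(\iint K(x-y)|f(x)|^2|h(y)|^2\,dx\,dy\Big)^{1/2}.
\]
This expression is symmetric and is a seminorm in each argument. Since
$K\in L^{d/2,\infty}$, H\"older's inequality gives
$B(f,h)\lesssim\|f\|_Y\|h\|$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
 |(F(f_1,f_2,f_3),f_4)|\le
 \min\big\{B(f_1,f_3)B(f_2,f_4),\ B(f_2,f_3)B(f_1,f_4)\big\}.
\end{equation}
So any two of the four functions may be measured in $Y$, and the other two in
$L^2$. That is, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{tri}
\begin{aligned}
 \|F(f_1,f_2,f_3)\|_{Y'}&\lesssim\|f_i\|_Y\|f_j\|\|f_k\|,\\
 \|F(f_1,f_2,f_3)\|&\lesssim\|f_i\|_Y\|f_j\|_Y\|f_k\| .
\end{aligned}
\end{equation}
The endpoint Strichartz estimate \cite{KT} reads
\begin{equation}\label{str}
 \|f\|_{L^\infty_tL^2_x\cap L^2_tY}\lesssim
 \|f(t_0)\|+\|(i\partial_t+\Delta)f\|_{L^2_tY'} .
\end{equation}
Together with the Hardy--Littlewood--Sobolev inequality it gives the usual local
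theory; see \cite{MXZ1,MMRZ}. Mass is conserved, and $M(u)$ and $S_J(u)$ control
$\|u\|_{L^2(J;Y)}$. If $S_J(e^{i(t-t_0)\Delta}u(t_0))$ is small in terms of the
mass, then so is $S_J(u)$. Every $L^2$ function is the scattering state of a
solution, in either direction. Finally, one has \emph{stability}: if
$\|w\|_{L^\infty_tL^2_x\cap L^2_tY}\le A$ on an interval $J\ni t_0$, then $u$
exists on $J$ and
\begin{equation}\label{stab}
 \|u-w\|_{L^\infty_tL^2_x\cap L^2_tY}\lesssim_A
 \|u(t_0)-w(t_0)\|+\|(i\partial_t+\Delta)w+F(w)\|_{L^2_tY'},
\end{equation}
provided the right side is small in terms of $A$.

\subsection{Local smoothing}

We need the local smoothing estimate \cite{CS} around a moving center.

\begin{lemma}\label{smooth}
Let $z:J\to\R^d$ be Lipschitz with $|\dot z|\le C_0$, and let $t_0\in J$. If
$\widehat f(t,\xi)=0$ for $|\xi|<N$, where $N\ge N_0(d,C_0)$, then
\[
 N^{1/2}\|\jb{x-z(t)}^{-1}f\|_{L^2(J\times\R^d)}\lesssim
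 \|f(t_0)\|+\|(i\partial_t+\Delta)f\|_{L^2(J;Y')}.
\]
\end{lemma}

\begin{proof}
Mollify in $x$ and apply a smooth angular partition of unity, whose multipliers
are bounded on $L^2$ and $Y'$. By symmetry we may then assume that $f$ is smooth
in $x$ and that $\widehat f$ is supported in $\{\xi_1\ge cN\}$. Let
$\omega=(x_1-z_1(t)+i)^{-1}$. Since
$(r+i)^{-1}=-i\int_0^\infty e^{i\tau r-\tau}d\tau$, the Fourier support of
$\omega f$ also lies in $\{\xi_1\ge cN\}$. As $|\partial_1\omega|\le|\omega|$, it
follows that
\[
 \int|\omega|^2\Im(\bar f\partial_1f)\ge
 \Im\int\overline{\omega f}\,\partial_1(\omega f)-\|\omega f\|^2
 \ge(cN-1)\|\omega f\|^2 .
\]
With $H=(i\partial_t+\Delta)f$, the continuity equation now gives
\[
 \frac d{dt}\int\arctan(x_1-z_1(t))|f|^2\ge(2cN-2-C_0)\|\omega f\|^2-\pi\int|f||H|.
\]
Integrate in time, and use \eqref{str} and $|\omega|\ge\jb{x-z}^{-1}$.
\end{proof}

\section{A sequential convergence result}\label{s:seq}

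In this section $u$ has mass $M(Q)$ and blows up forward in time, and $0\in I$.
The first lemma is the usual compactness of minimal-mass solutions \cite{TVZ}. We
include a proof, in which a single profile is extracted.

\begin{lemma}\label{comp}
Let $t_n\to\sup I$. Along a subsequence, $g_n^{-1}u(t_n)$ converges in $L^2$ for
some $g_n\in G$.
\end{lemma}

\begin{proof}
We have $S_{[0,t_n]}(u)\to\infty$ and $S_{[t_n,\sup I)}(u)=\infty$. By the small
data theory, $S_J(e^{it\Delta}u(t_n))\gtrsim1$ for both $J=(-\infty,0]$ and
$J=[0,\infty)$. The inverse Strichartz theorem \cite{BV} then provides a
subsequence, elements $g_n\in G$ and times $\tau_n$ with
\[
 e^{-i\tau_n\Delta}g_n^{-1}u(t_n)\rightharpoonup\psi\ne0 .
\]
We may assume that $\tau_n\equiv0$ or $\tau_n\to\pm\infty$. If $M(\psi)=M(Q)$, the
convergence is strong. The lower bound on both half-lines then excludes
$\tau_n\to\pm\infty$, and we are done.

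Suppose that $M(\psi)<M(Q)$. Let $a$ and $b_n$ be the solutions with
\[
 \|a(\tau_n)-e^{i\tau_n\Delta}\psi\|\to0,\qquad
 b_n(\tau_n)=g_n^{-1}u(t_n)-e^{i\tau_n\Delta}\psi .
\]
Then $M(a)=M(\psi)$ and $M(b_n)\to M(Q)-M(\psi)$. By Theorem \ref{input}(i), $a$
and $b_n$ are global and uniformly bounded in $L^\infty_tL^2_x\cap L^2_tY$. Apply
Lemma \ref{smooth} to $P_{>N}b_n$ and the Arzel\`a--Ascoli theorem to
$P_{\le N}b_n$. Along a subsequence, $b_n\to b$ in $L^2_{\rm loc}(\R^{1+d})$ and
weakly in $L^2$ at each time. Hence
\begin{equation}\label{Bto0}
 \|B(\zeta,b_n-b)\|_{L^2_t}\to0\qquad\text{for every }\zeta\in L^2_tY .
\end{equation}
Indeed, this holds for $\zeta\in C_c^\infty$ because
$K*|\zeta|^2\lesssim_\zeta\jb x^{-2}$, and in general by density. By \eqref{CS}
and \eqref{Bto0}, $F(b_n)\to F(b)$ in distributions, so $b$ is a solution.

We claim that $b=0$. If $\tau_n\equiv0$, then $b(0)=0$. Otherwise, Duhamel's
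formula gives, for $\chi\in L^2$,
\[
 \big|\big(e^{-it\Delta}b_n(t)-e^{-i\tau_n\Delta}b_n(\tau_n),\chi\big)\big|
 \lesssim_\psi\Big|\int_t^{\tau_n}\|e^{i\tau\Delta}\chi\|_Y^2\,d\tau\Big|^{1/2}.
\]
Since $e^{-i\tau_n\Delta}b_n(\tau_n)\rightharpoonup0$, the solution $b$ scatters
to zero in one direction. In both cases $M(b)=0$.

In each term of $F(a+b_n)-F(a)-F(b_n)$, the third entry differs from one of the
first two. So by \eqref{CS} this difference is $O(B(a,b_n))$ in $Y'$, and by
\eqref{Bto0} it tends to zero in $L^2_tY'$. Now \eqref{stab} with $w=a+b_n$ shows
that $u$ scatters, a contradiction.
\end{proof}

Suppose that $t_n\to\sup I$ and that $g_n^{-1}u(t_n)$ converges, where $g_n$ has
scale $\lambda_n$. Let $v$ be the solution whose initial value is the limit. We
call $v$ a \emph{limit solution}. By stability, $v$ blows up in both directions.
Moreover, locally uniformly in its lifespan,
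\begin{equation}\label{lim}
 v(\tau)=\lim u_n(\tau),\qquad u_n(\tau)\in G\,u(t_n+\lambda_n^2\tau),\qquad
 t_n+\lambda_n^2\tau\to\sup I,
\end{equation}
where $u_n$ is the solution with $u_n(0)=g_n^{-1}u(t_n)$. The last limit holds
because $S_{[0,t_n]}(u)\to\infty$, while the norm of $u$ between $t_n$ and
$t_n+\lambda_n^2\tau$ stays bounded.

\begin{proposition}\label{seq}
We have $\liminf_{t\to\sup I}\delta(u(t))=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{comp}, the forward orbit is precompact modulo $G$. Equivalently
\cite{TVZ}, $u(t)\in g(t)\mathcal C$ for $t\ge0$, where $\mathcal C$ is a compact
subset of $\{M=M(Q)\}$. The scale $\lambda(t)$ of $g(t)$ is locally bounded below.
If $\inf\lambda=0$, choose $t_n\to\sup I$ with
$\lambda(t_n)\le2\inf_{[0,t_n]}\lambda$. Otherwise choose $t_n\to\sup I$ with
$\lambda(t_n)\le2\inf_{[t_n,\sup I)}\lambda$. Let $v$ be a limit solution with
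$g_n=g(t_n)$.

For fixed $\tau$ we have $u_n(\tau)\in g_n'\mathcal C$, where $g_n'$ has scale
$\lambda(t_n+\lambda_n^2\tau)/\lambda_n$. Since $u_n(\tau)\to v(\tau)\neq0$, the
$g_n'$ stay in a compact set. Thus $v(\tau)\in g'(\tau)\mathcal C$, and the scale
of $g'(\tau)$ is at least $\frac12$ for all $\tau\le0$ in the first case, and for
all $\tau\ge0$ in the second. Data in $\mathcal C$ have a common existence time,
so $v$ is global in that direction. Theorem \ref{input}(ii), applied to $v$ or to
its time reversal, gives $\inf\delta(v(\tau))=0$. We conclude by \eqref{lim}.
\end{proof}

\section{Reduction of the proof}\label{s:red}

Let $\eta>0$ be a small constant depending only on $d$. We call a solution
\emph{trapped} if $M(u)=M(Q)$, $0\in I$, and $\delta(u(t))\le\eta$ for all
$t\in[0,\sup I)$.

\begin{theorem}\label{rigid}
A trapped solution has the form \eqref{sol} if $\sup I=\infty$. It has the form
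\eqref{psol}, with $I=(-\infty,T)$, if $\sup I=T<\infty$.
\end{theorem}

\begin{proof}[Theorem \ref{rigid} implies Theorem \ref{main}]
This argument is Dodson's \cite{D1,D2}. Time reversal preserves the families
\eqref{sol} and \eqref{psol}, so we may assume that $u$ blows up forward. It
suffices to show that a time translate of $u$ is trapped.

If none is, Proposition \ref{seq} gives times $t_n<t_n'$ tending to $\sup I$ with
\[
 \delta(u(t_n))=\eta,\qquad \sup_{[t_n,t_n']}\delta(u(t))\le\eta,\qquad
 \delta(u(t_n'))\to0 .
\]
Let $v$ be a limit solution along $t_n$. Then $\delta(v(0))=\eta$, so $v$ is not a
solitary wave and never meets $\cO$. By \eqref{lim}, the numbers
$(t_n'-t_n)/\lambda_n^2$ have no limit point in the lifespan of $v$. Hence $v$ is
trapped, and it must have the form \eqref{psol} on some $(-\infty,T)$. Such a
solution scatters backward, whereas $v$ blows up in both directions.
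\end{proof}

From now on $u$ is trapped. We use the following standard decomposition, proved in
Appendix \ref{s:mod}.

\begin{proposition}\label{mod}
On $[0,\sup I)$ we have $u=g(t)(Q+\epsilon)$, where the parameters
$(\gamma,\xi,z,\lambda)$ of $g(t)$ are locally absolutely continuous, and
\begin{equation}\label{orth}
 (\epsilon,Z_k)=0,\qquad 2(\epsilon,Q)=-\|\epsilon\|^2,\qquad
 \|\epsilon\|\lesssim\eta .
\end{equation}
The variable $s=\int_0^t\lambda^{-2}$ ranges over $[0,\infty)$, and
\begin{equation}\label{eq}
 i\epsilon_s=\cL\epsilon-\cN(\epsilon)+i\sum_k\mu_kX_k(Q+\epsilon).
\end{equation}
The real coefficients $\mu_k$ of $\Lambda$, $\nabla$ and $iy$ are
$\lambda_s/\lambda$, $z_s/\lambda-2\lambda\xi$ and $-\lambda\xi_s$. Put
$\rho=\|\epsilon\|^2+\|\epsilon\|_Y^2$. Then, for $|s-s'|\le1$,
\begin{gather}
 \lambda(s')\sim\lambda(s),\qquad \|\epsilon(s')\|\sim\|\epsilon(s)\|,\qquad
 \int_s^{s+1}\rho\lesssim\|\epsilon(s)\|^2,\label{unit}\\
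 |\mu|\lesssim\|\epsilon\|+\rho,\qquad
 \Big|\|yQ\|^2\frac{\lambda_s}\lambda-4(\Lambda Q,i\epsilon)\Big|+|\lambda\xi_s|
 \lesssim\rho .\label{par}
\end{gather}
\end{proposition}

\section{A virial Lyapunov functional}\label{s:vir}

For $R\ge1$ define
\[
 \phi(y)=\frac y{\jb{y/R}},\qquad \Lambda_R=\phi\cdot\nabla+\tfrac12\dv\phi,\qquad
 \Theta=(1-R^{-2}\Delta)^{-1/2},\qquad D=\Theta\Lambda_R\Theta .
\]
The symmetric matrix $(\partial_j\phi_k)$ is bounded below by $\jb{y/R}^{-3}$, and
$|\Delta\dv\phi|\lesssim R^{-2}$. The operators $\Theta$ and $[X_k,\Theta]$ are
Fourier multipliers of order at most $-1$. The operators $\Lambda_R$ and
$[X_k,\Lambda_R]$ have order at most one and bounded coefficients. Hence $D$ and
$[X_k,D]$ are bounded on $L^2$, and $D$ is skew-adjoint. Also
$D\psi\to\Lambda\psi$ in $L^2$ as $R\to\infty$, for Schwartz $\psi$. Our
functional is
\begin{equation}\label{V}
 \cV=2(\Lambda Q,i\epsilon)+(D\epsilon,i\epsilon).
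\end{equation}

\begin{theorem}\label{virial}
If $R$ is large, and then $\eta$ is small, we have
\[
 \cV(s+1)-\cV(s)\gtrsim\|\epsilon(s)\|^2\qquad\text{for all }s\ge0 .
\]
\end{theorem}

The quadratic part of $\frac12\cV_s$ will be
\[
 q_R(f)=\|f\|^2+(Df,-\Delta f)-(Df,Wf)-(\Lambda Q,\cN_2(f)).
\]
Its second term stands for the following bounded form on $L^2$, obtained by
integration by parts with $v=\Theta f$:
\begin{equation}\label{kin}
 (Df,-\Delta f)=\int\sum_{j,k}\partial_j\phi_k\,\partial_jv\,\partial_k\bar v
 -\frac14\int(\Delta\dv\phi)|v|^2 .
\end{equation}

\begin{lemma}\label{coer}
There are $c>0$ and $R_0$ with the following property. If $R\ge R_0$, $f\in L^2$,
$(f,Z_k)=0$ for all $k$, and $|(f,Q)|\le c\|f\|$, then $q_R(f)\ge c\|f\|^2$.
\end{lemma}

\begin{proof}
Otherwise there are $R_n\to\infty$ and $f_n$ with
\[
 \|f_n\|=1,\qquad (f_n,Z_k)=0,\qquad (f_n,Q)\to0,\qquad
 \limsup q_{R_n}(f_n)\le0 .
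\]
We may assume that $f_n\rightharpoonup f$. Let $\Theta_n$ and $D_n$ correspond to
$R_n$, and put
\[
 v_n=\Theta_nf_n,\qquad \kappa_n=\|\jb{y/R_n}^{-3/2}\nabla v_n\| .
\]
Let $L^2_\alpha$ be the space with norm $\|\jb y^\alpha\cdot\|$. Since
$K\in L^1+L^\infty$ and $K*\psi=O(\jb y^{-2})$ for Schwartz $\psi$, the operator
$W$ is bounded from $L^2_{-1/2}$ to $L^2_{3/2}$, and $(\Lambda Q,\cN_2(\cdot))$ is
a bounded quadratic form on $L^2_{-1/2}$. The operators $\Theta_n$ are
convolutions with the rescaled Bessel kernel, which is integrable and decays
exponentially. So they are uniformly bounded on $L^2_{3/2}$ and converge strongly
to the identity there.

\emph{Step 1: a local $H^1$ bound.} Since
$\jb y^{-3/2}|\phi|\le\jb{y/R}^{-3/2}$, we have
$\|\Lambda_{R_n}v_n\|_{L^2_{-3/2}}\lesssim1+\kappa_n$. Hence
\begin{equation}\label{pot}
 (D_nf_n,Wf_n)=(\Lambda_{R_n}v_n,\Theta_nWf_n)=O(1+\kappa_n).
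\end{equation}
By \eqref{kin}, $\kappa_n^2\lesssim1+\kappa_n$, so $\kappa_n$ is bounded.
Therefore $v_n\rightharpoonup f$ in $H^1_{\rm loc}$, $f\in H^1$,
$\|\nabla f\|\le\liminf\kappa_n$, and
$\Lambda_{R_n}v_n\rightharpoonup\Lambda f$ in $L^2_{-3/2}$.

\emph{Step 2: local convergence of $f_n$.} Let $\chi\in C_c^\infty$. The symbol
$\jb{\xi/R_n}$ of $\Theta_n^{-1}$ is $R_n^{-1}$-Lipschitz. So
\[
 \|\chi(f_n-v_n)\|\le\|[\chi,\Theta_n^{-1}]v_n\|+\|(\Theta_n^{-1}-1)(\chi v_n)\|
 \lesssim_\chi R_n^{-1}\big(1+\|\nabla(\chi v_n)\|\big)\to0 .
\]
By Rellich's theorem $f_n\to f$ in $L^2_{\rm loc}$, and hence in $L^2_{-1/2}$.
Thus $\Theta_nWf_n\to Wf$ in $L^2_{3/2}$, and \eqref{pot} converges to
$(\Lambda f,Wf)$.

\emph{Step 3: the limit.} By scaling, $(\Lambda w,F(w))=\frac12(F(w),w)$ for
Schwartz $w$. Taking the terms quadratic in $f$ at $w=Q+f$ gives
\[
 (\Lambda f,Wf)+(\Lambda Q,\cN_2(f))=(Wf,f),
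\]
and this extends to $f\in H^1$ by density. Consequently
\[
 0\ge\limsup q_{R_n}(f_n)\ge1+\|\nabla f\|^2-(Wf,f)=(1-\|f\|^2)+(\cL f,f).
\]
Both terms on the right are nonnegative, since $(f,Q)=0$. So $\|f\|=1$, and $f$
minimizes the form of $\cL$ on $Q^\perp$. This gives $\cL f\in\R Q$. By
$\cL\Lambda Q=-2Q$ and \eqref{nondeg}, $f$ is a real linear combination of the
$X_kQ$. But $(f,Z_k)=0$ for all $k$, so $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virial}]
We insert \eqref{eq} into $\cV_s=2(\Lambda Q+D\epsilon,i\epsilon_s)$. To justify
this, approximate $u(t_0)$ in $L^2$ and $F(u)$ in $L^1_tL^2_x$ by Schwartz
functions, solve the linear equation, and keep $g(t)$ fixed. The terms in which
$\Delta$ or $X_k$ acts on $\epsilon$ appear only through \eqref{kin}, through
$[X_k,D]$, or paired with a Schwartz function. They therefore pass to the limit.

By the mass constraint in \eqref{orth},
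\[
 (\Lambda Q,\cL\epsilon)=-2(Q,\epsilon)=\|\epsilon\|^2 .
\]
Also $(D\epsilon,\epsilon)=0$. So the terms without $\mu$ contribute
\[
 2q_R(\epsilon)-2(\Lambda Q,F(\epsilon))-2(D\epsilon,\cN(\epsilon))
 =2q_R(\epsilon)+O_R(\|\epsilon\|\rho),
\]
since $\|F(\epsilon)\|\lesssim\|\epsilon\|\rho$ and
$\|\cN(\epsilon)\|\lesssim\rho$ by \eqref{tri}. The coefficient of $\mu_k$ is
\[
 2(\Lambda Q,iX_kQ)+2(\epsilon,i[X_k,\Lambda]Q)
 +2(\epsilon,i(\Lambda-D)X_kQ)+(i[X_k,D]\epsilon,\epsilon).
\]
The first term vanishes, because $Q$ is real and radial and $(\Lambda Q,Q)=0$. The
second vanishes by \eqref{orth}, because $i[X_k,\Lambda]Q$ is $0$, $i\partial_jQ$
or $y_jQ$. The third is $o_{R\to\infty}(1)\|\epsilon\|$, and the fourth is
$O_R(\|\epsilon\|^2)$. By \eqref{par},
\[
 \cV_s\ge2q_R(\epsilon)-o_{R\to\infty}(1)\|\epsilon\|^2-C_R\|\epsilon\|\rho .
\]
For small $\eta$, Lemma \ref{coer} applies to $\epsilon$ by \eqref{orth}. Fix $R$
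so large that $\cV_s\ge c\|\epsilon\|^2-C_R\|\epsilon\|\rho$. Integrating and using
\eqref{unit}, we find
\[
 \cV(s+1)-\cV(s)\ge c'\|\epsilon(s)\|^2-C_R'\|\epsilon(s)\|^3 .
\]
The last term is absorbed when $\eta$ is small.
\end{proof}

From now on $R$ is fixed, depending only on $d$.

\begin{corollary}\label{decay}
We have $\sum_{m\in\mathbb N}m^{1/2}\|\epsilon(m)\|^2<\infty$. Moreover, for
$0\le s\le s'$,
\begin{equation}\label{mono}
 \lambda(s')\lesssim\lambda(s),\qquad \lambda(s')\,|\xi(s')-\xi(s)|\lesssim1 .
\end{equation}
\end{corollary}

\begin{proof}
Since $|\cV|\lesssim\|\epsilon\|\lesssim\eta$, Theorem \ref{virial} and
\eqref{unit} give $\int_0^\infty\rho\lesssim\eta$. Hence $\|\epsilon(s)\|\to0$ and
$\cV(s)\to0$. Summing the inequality of Theorem \ref{virial} from $s$ to infinity
yields
\[
 e(s):=\int_s^\infty\|\epsilon\|^2\lesssim-\cV(s)\lesssim\|\epsilon(s)\| .
\]
Thus $\cV\le0$ and $e^2\lesssim-e'$. It follows that $e(s)\lesssim1/s$, and a
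dyadic decomposition gives the first claim. By \eqref{par} and \eqref{V},
\[
 \|yQ\|^2\lambda_s/\lambda=2\cV+O(\rho)\le C\rho ,
\]
which gives the first bound in \eqref{mono}. For the second,
$|\xi(s')-\xi(s)|\lesssim\int_s^{s'}\rho/\lambda\lesssim1/\lambda(s')$.
\end{proof}

\section{Estimate of the truncated energy}\label{s:en}

Fix a large integer $m$, and let $w$ be the solution with $w(0)=Q+\epsilon(m)$. It
is the image of $u$ under a symmetry. Let $J=[t_-,0]$ be the time interval for $w$
that corresponds to $0\le s\le m$. On $J$ we have
\[
 w=\tilde gQ+\tilde g\epsilon=:\tilde Q+\tilde\epsilon ,
\]
with the same $\epsilon(s)$ and $\mu(s)$ as before. By \eqref{mono}, the
parameters of $\tilde g$ satisfy
\[
 \tilde\lambda=\lambda(s)/\lambda(m)\gtrsim1,\qquad
 |\tilde\xi|=\lambda(m)|\xi(s)-\xi(m)|\lesssim1 .
\]
In particular $\|\nabla\tilde Q\|\lesssim1$.

Each interval $l\le s\le l+1$ has length $\sim\tilde\lambda^2$ in $t$. On it, the
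function $\tilde z-2\int\tilde\xi\,dt$ varies by $O(\tilde\lambda)$, by
\eqref{unit} and \eqref{par}. Replace this function by its piecewise linear
interpolant. We obtain a path $z^*$ with $|\dot z^*|\lesssim1$ and
$|z^*-\tilde z|\lesssim\tilde\lambda$. Therefore
\begin{equation}\label{wt}
 K*|\tilde Q|^2\lesssim(\tilde\lambda^2+|x-\tilde z|^2)^{-1}
 \lesssim\jb{x-z^*(t)}^{-2}.
\end{equation}

\begin{lemma}\label{lts}
There is $N\sim m^{1/4}$ such that
$\|P_{>N}w\|_{L^2(J;Y)}\lesssim\|\epsilon(m)\|+m^{-2}$.
\end{lemma}

\begin{proof}
For $N\ge m^{1/8}$ put $h=P_{>N}w$ and
\[
 A(N)=\|P_{>N}w(0)\|+\|P_{>N}F(w)\|_{L^2(J;Y')} .
\]
By \eqref{str}, Lemma \ref{smooth} and \eqref{wt},
\[
 \|h\|_{L^2_tY}+N^{1/2}\|B(h,\tilde Q)\|_{L^2_t}\lesssim A(N).
\]
The Fourier support of $F(w-h)$ lies in $\{|\xi|\le6N\}$, so
\[
 P_{>8N}F(w)=P_{>8N}\big(F(w)-F(w-h)\big).
\]
The difference is a sum of terms $\pm F(f_1,f_2,f_3)$ with $f_i\in\{w,h\}$ and at
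least one $f_i=h$. Apply \eqref{CS} so that this entry is not paired with the test
function $f_4$. Since $\|\tilde\epsilon\|+\|h\|\lesssim\eta+N^{-1}$, we get
\[
 \|F(w)-F(w-h)\|_{Y'}\lesssim B(h,w)+B(h,h)
 \lesssim B(h,\tilde Q)+(\eta+N^{-1})\|h\|_Y .
\]
Hence $A(8N)\le\|P_{>8N}w(0)\|+C(\eta+N^{-1/2})A(N)$. As $Q$ is Schwartz, for small
$\eta$ and large $m$ this gives
\[
 A(8N)\le\|\epsilon(m)\|+m^{-2}+8^{-20}A(N).
\]
On the other hand, \eqref{tri} and \eqref{unit} show that
\[
 A(N)^2\lesssim1+\int_J\|w\|_Y^2\,dt=1+\int_0^m\|Q+\epsilon\|_Y^2\,ds\lesssim m .
\]
Start at $N=m^{1/8}$ and iterate $j=\lfloor\frac18\log_8m\rfloor$ times. Since
$8^{-20j}\lesssim m^{-5/2}$, the lemma follows with $N=8^jm^{1/8}$.
\end{proof}

\begin{proposition}\label{energy}
Let $N$ be as in Lemma \ref{lts}, and let $P=P_{\le60N}$. Then
\[
 E(Pw(t_-))\lesssim m^{1/2}\|\epsilon(m)\|^2+m^{-2}.
\]
\end{proposition}

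\begin{proof}
We first prove the bound at $t=0$. Write $Pw(0)=Q+f$, where
$f=P\epsilon(m)-(1-P)Q$. Then $\|f\|\lesssim1$ and
$\|f\|_{H^1}\lesssim N\|\epsilon(m)\|+m^{-2}$. We have $E(Q)=0$ and $E'(Q)=-Q$, so
\eqref{tri} and \eqref{orth} give
\[
 E(Q+f)=-(Q,f)+O(\|f\|_{H^1}^2)\lesssim N^2\|\epsilon(m)\|^2+m^{-2}.
\]
By Lemma \ref{lts}, it remains to show that
\begin{equation}\label{inc}
 \Big|\frac d{dt}E(Pw)\Big|\lesssim N^2\|h\|_Y^2,\qquad h=P_{>N}w .
\end{equation}
The derivative is $-\mathcal R(w)$, where
\[
 \mathcal R(w)=(\Delta Pw,iPF(w))+(F(Pw),i\Delta Pw)+(F(Pw),iPF(w)).
\]
Write $w=\ell+h$ and expand. The terms of degree at most one in $h$ do not change
if $h$ is replaced by $P_{\le10N}h$, because the other factors, at most five in
number, have frequencies at most $2N$. But $\mathcal R(f)=0$ when $\widehat f$ is
supported in $\{|\xi|\le20N\}$, since then $Pf=f$ and $PF(f)=F(f)$. Taking
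$f=\ell+\theta P_{\le10N}h$ with $\theta\in\R$, we see that these terms cancel.

Every remaining term contains $h$ at least twice. The operator $\Delta P$ has norm
$O(N^2)$ on $L^2$ and on $Y$. So the quartic terms obey \eqref{inc}, by
\eqref{tri}. A sextic term is a pairing of two trilinear expressions. If both
contain $h$, then both are $O(\|h\|_Y)$ in $Y'$, and $P:Y'\to Y$ has norm $O(N^2)$.
Otherwise one of them contains $h$ twice and is $O(\|h\|_Y^2)$ in $L^2$. The other
is then $F(\ell)$, and $\|F(\ell)\|\lesssim\|\ell\|_Y^2\lesssim N^2$. This proves
\eqref{inc}.
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{s:end}

\subsection{Infinite time blowup}\label{s:inf}

Suppose that $\sup I=\infty$. With $N\sim m^{1/4}$ as above, set
\[
 f_m=P_{\le60N/\lambda(m)}\big(e^{-ix\cdot\xi(m)}u(0)\big).
\]
Up to a phase and a translation, $f_m$ is the dilate of $Pw(t_-)$ by $\lambda(m)$.
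So Proposition \ref{energy} says that
\[
 0\le\lambda(m)^2E(f_m)\lesssim m^{1/2}\|\epsilon(m)\|^2+m^{-2}.
\]
The right side is summable by Corollary \ref{decay}, whereas
$\sum\lambda(m)^2\sim\int_0^\infty\lambda^2ds=\sup I=\infty$. Hence $E(f_m)\to0$
along a subsequence.

By \eqref{mono}, $\lambda(m)$ and $\lambda(m)\xi(m)$ are bounded. Since
$N\to\infty$, it follows that $e^{ix\cdot\xi(m)}f_m\to u(0)$ in $L^2$. In
particular $|f_m|\to|u(0)|$ in $L^2$. Given $\theta>0$, choose $\psi\in C_c^\infty$
within $\theta$ of $|u(0)|$ in $L^2$. For large $m$,
\[
 B(f_m,f_m)\le B(f_m,\psi)+B(f_m,|f_m|-\psi)\le C_\psi+C\theta\|\nabla f_m\| .
\]
Since $E(f)=\frac12\|\nabla f\|^2-\frac14B(f,f)^2$, taking $\theta$ small shows that
the subsequence is bounded in $H^1$. It is also tight in $L^2$. So a further
subsequence converges to some $f$, strongly in $L^2$ and weakly in $H^1$. Then
$B(f_m,f_m)\to B(f,f)$, and therefore $E(f)\le0$ and $M(f)=M(Q)$. By \eqref{uniq},
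\[
 \delta(u(0))=\lim\delta(f_m)=\delta(f)=0 .
\]
Thus $u(0)\in\cO$, and $u$ has the form \eqref{sol}.

\subsection{Finite time blowup}

Suppose that $\sup I=T<\infty$. As in \cite{D2,MMZ}, we use the pseudo-conformal
transformation. The solution with data $Q+\epsilon(s)$ has forward lifespan
$(T-t)/\lambda^2$. Since $\|\epsilon(s)\|\to0$, stability around $e^{it}Q$ shows
that $\lambda^2/(T-t)\to0$ as $t\to T$. The function
\[
 v(\tau,x)=\tau^{-d/2}e^{i|x|^2/(4\tau)}u(T-1/\tau,x/\tau),\qquad \tau\ge1/T,
\]
solves \eqref{H} and has mass $M(Q)$. For $t=T-1/\tau$, the function $v(\tau)$ is a
dilate of $e^{i|x|^2/(4(T-t))}u(t)$. Put $x=z+\lambda y$, and absorb into $G$ the
part of the phase that is affine in $y$. This gives
\[
 \delta(v(\tau))\le\|\epsilon\|
 +\big\|\big(e^{i\lambda^2|y|^2/(4(T-t))}-1\big)Q\big\|\to0
 \qquad(\tau\to\infty).
\]
So a time translate of $v$ is trapped and global forward in time. By Section
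\ref{s:inf}, $v$ has the form \eqref{sol}. Inverting the transformation gives
\eqref{psol}, with $2\xi$ in place of $\xi$, and $I=(-\infty,T)$. This proves
Theorem \ref{rigid}, and with it Theorem \ref{main}. \qed

\appendix
\section{Modulation analysis}\label{s:mod}

\begin{proof}[Proof of Proposition \ref{mod}]
The map $(f,g)\mapsto\big((f,gZ_k)-(Q,Z_k)\big)_k$ is $C^1$ on $H^{-2}\times G$. Its
derivative in $g$ at $(Q,1)$ is invertible, because the matrix $(X_kQ,Z_l)$ is. The
implicit function theorem gives a $C^1$ map $f\mapsto g(f)$ near $Q$ such that
$\epsilon=g(f)^{-1}f-Q$ is orthogonal to every $Z_k$. If $\|gQ-Q\|$ is small, then
$g$ is near the identity. So this map extends equivariantly to $\{\delta\le\eta\}$,
with $\|\epsilon\|\sim\delta(f)$.

Since $u_t\in L^1_{\rm loc}H^{-2}$, the path $g(t)=g(u(t))$ is locally absolutely
continuous. The identity $M(Q+\epsilon)=M(Q)$ completes \eqref{orth}. Substituting
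\eqref{G} into \eqref{H} gives \eqref{eq}.

To prove \eqref{unit} near a given time, use the symmetries to make that time $0$
and $g(0)$ the identity. By \eqref{stab}, $u$ exists on $[-2,2]$, and there
\[
 \|u-e^{it}Q\|_{L^\infty_tL^2_x\cap L^2_tY}\lesssim\|\epsilon(0)\| .
\]
Hence $g(t)$ is within $O(\|\epsilon(0)\|)$ of the phase rotation $e^{it}$. In
particular $\lambda=1+O(\eta)$ and $\|g(t)Q-e^{it}Q\|_{H^1}\lesssim\|\epsilon(0)\|$.
It follows that $\|\epsilon\|_{L^\infty_tL^2_x\cap L^2_tY}\lesssim\|\epsilon(0)\|$ on
$[-2,2]$. This yields \eqref{unit}, the lower bound for $\|\epsilon(s')\|$ following
by exchanging $s$ and $s'$. It also shows that $s$ can always be increased by one,
so that $s$ ranges over $[0,\infty)$.

Finally, differentiate $(\epsilon,Z_l)=0$ using \eqref{eq}, and recall that
$\|\cN(\epsilon)\|\lesssim\rho$. This gives
\[
 \mu_l\,(X_lQ,Z_l)=-(\epsilon,\cL(iZ_l))+O(\rho+|\mu|\|\epsilon\|).
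\]
Hence $|\mu|\lesssim\|\epsilon\|+\rho$, and the error term is $O(\rho)$. For
$Z_l=|y|^2Q$ we have $\cL(iZ_l)=-4i\Lambda Q$, and for $Z_l=i\partial_jQ$ we have
$\cL(iZ_l)=0$. This proves \eqref{par}.
\end{proof}

\end{document}
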